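\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\tr}{tr}
\newcommand{\ot}{\otimes}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title{Tensor Polynomial Identities by Contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huber and Procesi determined which of the alternating tensor polynomials $ST(\lambda)$ vanish on $d\times d$ matrices.
We give a short proof of their theorem that needs no representation theory and no structure theorem for invariants.
Both directions come from one sum of squares, which allows us to contract a non zero tensor, one pair of indices at a time, to a non zero product of traces.
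\end{abstract}

\maketitle

This note gives an elementary proof of the tensor analogue of the Amitsur--Levitzki Theorem, due to Huber and Procesi~\cite{HP}.
Its starting point was the observation of Huber~\cite{Hu} that
$$
 \sum_{\sigma\in S_4}\epsilon_\sigma\, x_{\sigma(1)}x_{\sigma(2)}\ot x_{\sigma(3)}x_{\sigma(4)}
$$
is zero whenever $x_1,\dots,x_4$ are $2\times2$ matrices; here $\epsilon_\sigma$ is the sign of $\sigma$.
The theorem (Theorem~\ref{main} below) decides the corresponding question for matrices of any size and tensor factors of any lengths.

The proof in~\cite{HP} reduces to the case of $d^2$ variables, where the polynomial is a determinant times an invariant tensor. We keep this reduction.
The invariant tensor is then studied there through Schur--Weyl duality, the semisimplicity of the algebra spanned by the permutations, and the description of the alternating invariants by the cohomology of the unitary group.
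Itoh~\cite[\S1]{It} obtains that description without cohomology, but still from the first fundamental theorem of invariant theory.

Here all of these tools are replaced by a computation with $d\times d$ matrix units, Lemma~\ref{sos}.
Apart from elementary linear algebra we use only Newton's formulas and the Cayley--Hamilton Theorem.
The Grassmann variables and the argument of Lemma~\ref{traces} go back to Rosset~\cite{Ro}, and we use them in the form given by Procesi~\cite{Pr}.
\smallskip

Throughout, $F$ is a field of characteristic $0$ and $d\geq1$ is fixed. We write $M_d(F)$ for the $d\times d$ matrices over $F$, put $M_d:=M_d(\Q)$, and denote the matrix units by $e_{i,j}$.

\section{Alternating tensor polynomials}

Let $\lambda=(\lambda_1,\dots,\lambda_n)\vdash k$. Cutting the word $x_1x_2\cdots x_k$ into consecutive pieces of lengths $\lambda_1,\dots,\lambda_n$ gives the tensor monomial
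$$
 M_\lambda(x_1,\dots,x_k):=x_1\cdots x_{\lambda_1}\ot x_{\lambda_1+1}\cdots x_{\lambda_1+\lambda_2}\ot\dots\ot x_{k-\lambda_n+1}\cdots x_k\,.
$$

\begin{definition}
We set
$$
 ST(\lambda)(x_1,\dots,x_k):=\sum_{\sigma\in S_k}\epsilon_\sigma\, M_\lambda(x_{\sigma(1)},\dots,x_{\sigma(k)})\,.
$$
It is a {\em tensor polynomial identity} (TPI) for $M_d(F)$ if its value in $M_d(F)^{\ot n}$ is $0$ for all $x_1,\dots,x_k\in M_d(F)$.
\end{definition}

Let $\Lambda$ be the exterior algebra over $\Q$ on $d^2$ generators $\xi_{i,j}$, and let $X:=(\xi_{i,j})$ be the {\em generic Grassmann matrix}.
The product $\omega$ of all the generators, in some fixed order, spans the component of degree $d^2$, and the higher components are zero.

Denote by $X[\lambda]$ the Kronecker product $X^{\lambda_1}\ot\dots\ot X^{\lambda_n}$, that is the matrix with entries
\begin{equation}\label{entries}
 X[\lambda]_{u,v}:=(X^{\lambda_1})_{u_1,v_1}\cdots(X^{\lambda_n})_{u_n,v_n}\,,\qquad u,v\in\{1,\dots,d\}^n.
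\end{equation}
For the empty partition put $X[\emptyset]:=1$.
Reordering the factors in Formula~\eqref{entries} changes the product only by a sign, and this sign does not depend on $u,v$.

We write $\alpha\oplus\beta$ for the partition whose parts are those of $\alpha$ together with those of $\beta$, and $1^m$ for the partition with $m$ parts equal to $1$.

\begin{lemma}\label{grass}
For $\lambda\vdash k$ the following are equivalent:
\begin{enumerate}
\item $ST(\lambda)$ is not a TPI for $M_d(F)$;
\item $X[\lambda]\neq0$;
\item $k\leq d^2$ and $X[\lambda\oplus1^{d^2-k}]\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Number the matrix units $y_1,\dots,y_{d^2}$ and write $X=\sum_p\eta_py_p$, the $\eta_p$ being the generators of $\Lambda$. Since these anticommute,
$$
 X[\lambda]=\sum_{p_1<\dots<p_k}\eta_{p_1}\cdots\eta_{p_k}\;ST(\lambda)(y_{p_1},\dots,y_{p_k})\,.
$$
The values of $ST(\lambda)$ on the right have integer entries. As $ST(\lambda)$ is multilinear and alternating, it is a TPI exactly when they are all zero. So (1) and (2) are equivalent.

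The entries of $X[\lambda\oplus1^{d^2-k}]$ are the entries of $X[\lambda]$ multiplied by $d^2-k$ arbitrary generators, so (3) implies (2).
Conversely let $f$ be a non zero entry of $X[\lambda]$. It is homogeneous of degree $k$, whence $k\leq d^2$.
Choose a monomial occurring in $f$ and multiply $f$ by the $d^2-k$ generators missing from it. This kills every other monomial and leaves a non zero multiple of $\omega$, which gives (3).
\end{proof}

\section{Traces in the exterior algebra}

Put $T_m:=\tr(X^m)\in\Lambda$ for $m\geq1$. For a partition $\mu=(\mu_1,\dots,\mu_l)$ put $T_\mu:=T_{\mu_1}\cdots T_{\mu_l}$, with $T_\emptyset:=1$. Finally let
$$
 \delta_d:=(2d-1,2d-3,\dots,3,1)\vdash d^2.
$$

\begin{lemma}\label{traces}
If $\mu\vdash d^2$ and $T_\mu\neq0$, then $\mu=\delta_d$.
\end{lemma}

\begin{proof}
Moving the first factor to the end in
$T_m=\sum\xi_{i_1,i_2}\xi_{i_2,i_3}\cdots\xi_{i_m,i_1}$
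gives $T_m=(-1)^{m-1}T_m$, so $T_m=0$ for even $m$.
Thus $X^2$, whose entries lie in the commutative $\Q$-algebra of even elements of $\Lambda$, has all its positive powers of trace zero.
By Newton's formulas its characteristic polynomial is $t^d$, and the Cayley--Hamilton Theorem gives $X^{2d}=0$.
Hence $T_m=0$ also for $m\geq2d$.

The remaining $T_m$ have odd degree, so they anticommute and have square zero.
The parts of $\mu$ are therefore distinct elements of $\{1,3,\dots,2d-1\}$. They add up to $d^2$, so all of these numbers occur.
\end{proof}

\section{Contractions of invariant tensors}

Let $n\geq1$ and regard $J\in M_d^{\ot n}$ as a matrix $(J_{u,v})$ with $u,v\in\{1,\dots,d\}^n$.

\begin{definition}
Let $1\leq r,s\leq n$, possibly equal. An {\em $(r,s)$-block} of $J$ is a $d\times d$ submatrix obtained by fixing all the indices except the row index $u_r$ and the column index $v_s$.
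\end{definition}

For given $r,s$, these $d^{2n-2}$ blocks partition the entries of $J$, and their traces are the components of the contraction of $u_r$ with $v_s$. Set
$$
 e_{i,j}^{(r)}:=1^{\ot(r-1)}\ot e_{i,j}\ot1^{\ot(n-r)},\qquad E_{i,j}:=\sum_{r=1}^ne_{i,j}^{(r)}\,.
$$

\begin{lemma}\label{sos}
If $J\in M_d^{\ot n}$ is non zero and commutes with all the $E_{i,j}$, then some block of $J$ has non zero trace.
\end{lemma}

\begin{proof}
For rational matrices $P,Q$ of equal size let $\langle P,Q\rangle:=\sum_{u,v}P_{u,v}Q_{u,v}$.
Fix $r,s$. If $B$ is an $(r,s)$-block of $J$, the blocks in the same position in $e^{(r)}_{i,j}J$ and $Je^{(s)}_{i,j}$ are $e_{i,j}B$ and $Be_{i,j}$.
The first is zero outside row $i$ and the second is zero outside column $j$. Their entries in position $(i,j)$ are $B_{j,j}$ and $B_{i,i}$, so
$$
 \sum_{i,j}\langle e_{i,j}B,\,Be_{i,j}\rangle=\sum_{i,j}B_{j,j}B_{i,i}=(\tr B)^2.
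$$
Add over all $(r,s)$-blocks and then over $r,s$. Since $JE_{i,j}=E_{i,j}J$, the result is
\begin{equation}\label{key}
 \sum_{i,j}\langle E_{i,j}J,\,E_{i,j}J\rangle=\sum_{r,s}\ \sum_{(r,s)\text{-blocks }B}(\tr B)^2.
\end{equation}
The left side is a sum of squares. It is positive, because $\sum_iE_{i,i}J=nJ\neq0$. So some $\tr B$ is non zero.
\end{proof}

\section{Tensor polynomial identities}

A partition $\lambda$ is a {\em refinement} of $\mu$ if its parts can be divided into groups whose sums are the parts of $\mu$.
We are now in a position to prove the following.

\begin{theorem}[Huber--Procesi]\label{main}
For $\lambda\vdash k$, the polynomial $ST(\lambda)$ fails to be a TPI for $M_d(F)$ precisely when $k\leq d^2$ and $\lambda\oplus1^{d^2-k}$ refines $\delta_d$.
\end{theorem}

We first show that in degree $d^2$ the vanishing of $X[\lambda]$ is detected by products of traces.

\begin{proposition}\label{descent}
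Let $\lambda\vdash d^2$. Then $X[\lambda]\neq0$ if and only if $\lambda$ refines some $\mu$ with $T_\mu\neq0$.
\end{proposition}

\begin{proof}
Suppose that $\lambda$ refines $\mu$. If a group of parts $a_1,\dots,a_p$ has sum $m$, then
$$
 T_m=\sum_{i_1,\dots,i_p}(X^{a_1})_{i_1,i_2}(X^{a_2})_{i_2,i_3}\cdots(X^{a_p})_{i_p,i_1}\,.
$$
Multiplying over the groups expresses $T_\mu$ as a signed sum of entries of $X[\lambda]$. So $T_\mu\neq0$ forces $X[\lambda]\neq0$.

Conversely assume $X[\lambda]\neq0$. Consider the pairs $(\alpha,\beta)$ of partitions, possibly empty, such that
$$
 \lambda\ \text{refines}\ \alpha\oplus\beta\qquad\text{and}\qquad T_\beta\,X[\alpha]\neq0\,.
$$
One such pair is $(\lambda,\emptyset)$. Choose one for which the number $n$ of parts of $\alpha$ is minimal. If $n=0$ we may take $\mu=\beta$, so suppose $n\geq1$.
The entries of $T_\beta X[\alpha]$ have degree $d^2$, and therefore
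\begin{equation}\label{defJ}
 T_\beta\,X[\alpha]=\omega J\,,\qquad 0\neq J\in M_d^{\ot n}.
\end{equation}

For $g\in GL(d,\Q)$ the substitution $X\mapsto gXg^{-1}$ defines an automorphism of $\Lambda$.
It fixes every $T_m$ and conjugates $X[\alpha]$ by $g^{\ot n}$.
It also fixes $\omega$, since the linear map $x\mapsto gxg^{-1}$ on $M_d$ has determinant $\det(g)^d\det(g)^{-d}=1$.
Applying it to Formula~\eqref{defJ} we find $g^{\ot n}J=Jg^{\ot n}$.
Take $g=1+te_{i,j}$ with $t>0$ and compare the coefficients of $t$: this gives $E_{i,j}J=JE_{i,j}$.

By Lemma~\ref{sos} some $(r,s)$-block $B$ of $J$ has non zero trace.
To compute $\omega\tr B$, put $u_r=v_s=i$ in the entries of $T_\beta X[\alpha]$ and sum over $i$. By Formula~\eqref{entries} there are two cases.

\smallskip
1. If $r=s$, the $r$-th factor becomes $\sum_i(X^{\alpha_r})_{i,i}=T_{\alpha_r}$.
Let $(\alpha',\beta')$ arise from $(\alpha,\beta)$ by moving the part $\alpha_r$ from $\alpha$ to $\beta$.

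\smallskip
2. If $r\neq s$, the $s$-th and $r$-th factors, placed side by side, combine to
$$
 \sum_i(X^{\alpha_s})_{u_s,i}\,(X^{\alpha_r})_{i,v_r}=(X^{\alpha_s+\alpha_r})_{u_s,v_r}\,.
$$
Let $(\alpha',\beta')$ arise from $(\alpha,\beta)$ by replacing the two parts $\alpha_r,\alpha_s$ with their sum.

\smallskip
In both cases the non zero element $\omega\tr B$ is, up to sign, an entry of $T_{\beta'}X[\alpha']$, and $\lambda$ refines $\alpha'\oplus\beta'$.
But $\alpha'$ has $n-1$ parts, contrary to the choice of $(\alpha,\beta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The matrix $X[1^{d^2}]$ is non zero, since $\omega$ is one of its entries.
By Proposition~\ref{descent} there is thus some $\mu\vdash d^2$ with $T_\mu\neq0$, and by Lemma~\ref{traces} the only possibility is $\mu=\delta_d$.
So, among the partitions of $d^2$, we have $T_\mu\neq0$ exactly for $\mu=\delta_d$.

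Proposition~\ref{descent} now says that, for $\nu\vdash d^2$, we have $X[\nu]\neq0$ if and only if $\nu$ refines $\delta_d$.
By Lemma~\ref{grass} this is the assertion of the Theorem.
\end{proof}

\begin{example}
For $d=2$ the entries of $X^2\ot X^2$ have top degree, and contracting one pair of indices gives either $T_2X^2=0$ or $X^4=0$.
Hence $X^2\ot X^2=0$ by Lemma~\ref{sos}. This is the identity with which we began.
\end{example}

\begin{remark}\ \\
(1)\quad Deducing $T_{\delta_d}\neq0$ from $\omega\neq0$ is the idea of \cite[\S1]{It}; compare also \cite[\S3]{HP}.
There one first needs to know generators for the invariants of $\Lambda$. Here it is the case $\lambda=1^{d^2}$ of Proposition~\ref{descent}.

\smallskip\noindent
(2)\quad The statement of Lemma~\ref{sos} is a classical consequence of the first fundamental theorem~\cite{We}; what matters here is that it has a direct proof.
The left side of Formula~\eqref{key} is the quadratic form of the Casimir operator $\sum_{i,j}E_{j,i}E_{i,j}$.
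Expanding a Casimir operator into terms that merge or split matrix products is a familiar device in the loop equations for unitary integrals, see for instance~\cite{DM}.

\smallskip\noindent
(3)\quad The hypothesis on $F$ cannot be dropped. The tables of \cite[\S6]{HP} show that $ST(\delta_3)$, evaluated on integer $3\times3$ matrices, is always divisible by $3$. It is therefore a TPI in characteristic $3$.
\end{remark}

\begin{thebibliography}{9}

\bibitem{DM}
T.~Diez and L.~Miaskiwskyi, \emph{Expectation values of polynomials and moments on general compact Lie groups}, arXiv:2203.11607.

\bibitem{Hu}
F.~Huber, \emph{Positive maps and trace polynomials from the symmetric group}, arXiv:2002.12887.

\bibitem{HP}
F.~Huber and C.~Procesi, \emph{Tensor polynomial identities}, arXiv:2011.04362. Section numbers refer to the version of November 2020.

\bibitem{It}
M.~Itoh, \emph{Invariant theory in exterior algebras and Amitsur--Levitzki type theorems}, Adv. Math. \textbf{288} (2016), 679--701; arXiv:1404.1980.

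\bibitem{Pr}
C.~Procesi, \emph{On the theorem of Amitsur--Levitzki}, Israel J. Math. \textbf{207} (2015), 151--154; arXiv:1308.2421.

\bibitem{Ro}
S.~Rosset, \emph{A new proof of the Amitsur--Levitski identity}, Israel J. Math. \textbf{23} (1976), 187--188.

\bibitem{We}
H.~Weyl, \emph{The Classical Groups. Their Invariants and Representations}, Princeton University Press, 1946.

\end{thebibliography}

\end{document}
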